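\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for the Lane--Emden system]
{A short proof of the sharp integral criterion for the Lane--Emden system
of inequalities on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu, Hao, Huang, and Sun proved that the system
\[
-\Delta u\ge v^p,\qquad -\Delta v\ge u^q,\qquad p,q>0,\quad pq>1,
\]
has no nontrivial nonnegative solution on an infinite, connected, locally
finite weighted graph for which
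\[
\sum_{n=2}^\infty\frac{n^{2pq+2\max\{p,q\}-1}}{\mu(B(o,n))^{pq-1}}=\infty .
\]
We give a short, self-contained proof. Truncating the Green function at
dyadic heights shows that every annulus contains a large piece of some
superlevel set, and one application of H\"older's inequality on that piece
couples the two inequalities. Neither flow decomposition nor a Caccioppoli
inequality is needed. The same argument gives the stronger criterion for
$p=q$, and we also shorten the proof of logarithmic sharpness.
\end{abstract}

\maketitle

\section{Introduction}

A superlinear elliptic inequality can have positive solutions only if the
underlying space is large enough at infinity. For the Lane--Emden inequality
$-\Delta u\ge u^\sigma$ and the associated systems in Euclidean space, size
is measured by the dimension; see \cite{Mitidieri96,SerrinZou96}. On a
complete Riemannian manifold it is measured by the volume of balls.
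Grigor'yan and Sun \cite{GS14} found the critical power and logarithmic
exponents for the scalar inequality, Grigor'yan, Sun, and Verbitsky
\cite{GSV20} conjectured an integral criterion, and systems were studied in
\cite{XWS18}.

We work on an infinite, connected, locally finite graph $(V,E)$ with edge
weights $\mu_{xy}=\mu_{yx}>0$ for $x\sim y$. The measure and the normalized
Laplacian are
\[
\mu(x)=\sum_{y\sim x}\mu_{xy},\qquad
\mu(A)=\sum_{x\in A}\mu(x),\qquad
\Delta f(x)=\sum_{y\sim x}\frac{\mu_{xy}}{\mu(x)}\bigl(f(y)-f(x)\bigr).
\]
Given a root $o\in V$, the graph distance $d$ defines the balls and annuli
\[
B_n=\{x:d(o,x)\le n\},\qquad A_n=\{x:n\le d(o,x)\le 2n\},
\]
which are finite and nonempty for every integer $n\ge1$. Our subject is the
system of pointwise inequalities
\begin{equation}\label{eq:system}
-\Delta u\ge v^p,\qquad -\Delta v\ge u^q\quad\text{on }V,
\qquad p,q>0,\quad pq>1.
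\end{equation}

For the scalar inequality on graphs, the critical exponents were obtained in
\cite{GHS23} under an ellipticity condition, and the integral criterion was
proved in full generality in \cite{GHHSscalar}. Liouville theorems for
systems, under additional hypotheses on the graph, appear in
\cite{DM25,MDN24}. Gu, Hao, Huang, and Sun \cite{GHHS} then established the
results below. The purpose of this paper is to prove them more simply.

\begin{theorem}[{\cite[Theorem 1.1]{GHHS}}]\label{thm:main}
Let $p,q>0$ with $pq>1$, and let $P=\max\{p,q\}$. Suppose that, for some
root $o$,
\begin{equation}\label{eq:series}
\sum_{n=2}^\infty\frac{n^{2pq+2P-1}}{\mu(B_n)^{pq-1}}=\infty .
\end{equation}
Then $(0,0)$ is the only nonnegative solution of \eqref{eq:system}.
\end{theorem}

\begin{remark}
The theorem is stated in \cite{GHHS} for $p\ne q$, because Theorem
\ref{thm:symmetric} below is stronger on the diagonal. Our proof makes no
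distinction between the cases. It also gives a quantitative statement, with
annuli in place of balls: every positive solution of \eqref{eq:system}
satisfies
\begin{equation}\label{eq:quantitative}
\sum_{k=0}^\infty\frac{2^{k(2pq+2q)}}{\mu(A_{2^k})^{pq-1}}
\le \frac{C_{p,q}}{\bigl(\mu(o)u(o)^q\bigr)^{pq-1}} .
\end{equation}
\end{remark}

\begin{corollary}[{\cite[Corollary 1.3]{GHHS}}]\label{cor:log}
Put $D=2+2(P+1)/(pq-1)$. The conclusion of Theorem \ref{thm:main} holds if
$\mu(B_n)\le Cn^D(\log n)^\theta$ for all large $n$, where
$\theta\le1/(pq-1)$.
\end{corollary}

\begin{theorem}[{\cite[Theorem 1.5]{GHHS}}]\label{thm:symmetric}
When $p=q=\sigma>1$, the same conclusion holds as soon as
\begin{equation}\label{eq:scalar-series}
\sum_{n=2}^\infty\frac{n^{2\sigma-1}}{\mu(B_n)^{\sigma-1}}=\infty .
\end{equation}
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{GHHS}, the only earlier one
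known to us, estimates $\sum_x(1+d(o,x))^{2P}g(x)^{pq}\mu(x)$ from both
sides, where $g$ is the Green function of a large ball. The upper bound uses
a Picone inequality for powers, a discrete Caccioppoli inequality, and an
absorption argument. The lower bound uses a decomposition of the Green
current into random paths, weighted Hardy inequalities along the paths,
concavity of parallel sums, and a comparison of cut weights with volumes.

For single inequalities, arguments without flows have since appeared. Qin
and Sun \cite{QS26} proved the integral criterion on manifolds, and Cheng
\cite{Cheng26} proved a fractional version on manifolds and graphs. Both
estimate the flux through one annulus at a time, as we shall, and both do so
by a Caccioppoli inequality. An estimate of Cheng's type could replace the
flow argument of \cite{GHHS}, but the work in the upper bound would remain.

We shorten both halves by replacing the distance-weighted sum with the
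measure of a single set in each annulus. The key estimate, Proposition
\ref{prop:lower}, says that for every $r>1$ there is a height $t$ with
\[
t^r\mu\bigl(A_n\cap\{g>t\}\bigr)\ge c_r\,n^{2r}\mu(A_n)^{1-r}.
\]
Its proof consists of the Cauchy--Schwarz inequality and a geometric series.
For $r=(pq+q)/(q+1)$, the system bounds the left side from above through
H\"older's inequality. The spatial cutoff is never multiplied by a function
of $g$, $u$, or $v$, so there are no cross terms to absorb.

From \cite{GHHS} we keep the finite Green function, the sum estimated in
Proposition \ref{prop:upper}, and the idea of using the ground-state
inequality with the potential $v^p/u$. The energy bound for truncations is a
standard source of weak-type estimates for equations with $L^1$ data
\cite{BBGGPV95}, and slicing at dyadic heights is Maz'ya's truncation method
\cite{BCLS95,Mazya11}. Everything we use is proved below.

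Section \ref{sec:prelim} contains two elementary lemmas. The upper and lower
bounds occupy Sections \ref{sec:upper} and \ref{sec:lower}, and Section
\ref{sec:proofs} deduces the stated results. Section \ref{sec:sharp}, which
is independent of the others, treats the sharpness of Corollary
\ref{cor:log}.

\section{Preliminary estimates}\label{sec:prelim}

Write $Lf(x)=-\mu(x)\Delta f(x)$. If $\varphi$ has finite support, then
grouping terms by vertices gives
\[
\cE(f,\varphi):=\sum_{\{x,y\}\in E}\mu_{xy}
\bigl(f(x)-f(y)\bigr)\bigl(\varphi(x)-\varphi(y)\bigr)
=\sum_{x\in V}Lf(x)\varphi(x).
\]
We abbreviate $\cE(\varphi,\varphi)$ to $\cE(\varphi)$.

Fix an integer $R\ge2$. As the graph is infinite and connected, $\cE$ is an
inner product on the finite-dimensional space of functions supported in
$B_R$. The Green function $g=g_R$ is the element of this space that
represents evaluation at $o$:
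\begin{equation}\label{eq:green}
\cE(g,\varphi)=\varphi(o)\qquad\text{for all $\varphi$ supported in $B_R$.}
\end{equation}
For $t>0$, its slice between the heights $t$ and $2t$ is
\[
h_t=\min\{g,2t\}-\min\{g,t\}.
\]
Thus $h_t=0$ where $g\le t$, and $h_t=t$ where $g\ge2t$.

\begin{lemma}\label{lem:slices}
We have $g\ge0$, and for every $t>0$,
\[
\cE(h_t)\le t,\qquad g=\sum_{j\in\Z}h_{2^jt}.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be nondecreasing and $1$-Lipschitz, with $\Phi(0)=0$. Then
$(\Phi(a)-\Phi(b))^2\le(a-b)(\Phi(a)-\Phi(b))$, so \eqref{eq:green} gives
\[
\cE(\Phi(g))\le\cE(g,\Phi(g))=\Phi(g(o)).
\]
The choice $\Phi(a)=\min\{a,0\}$ shows that $g\ge0$, and the choice
$\Phi(a)=\min\{a,2t\}-\min\{a,t\}$ shows that $\cE(h_t)\le t$. The series
telescopes to $g$.
\end{proof}

The second lemma is the classical ground-state inequality; compare
\cite[Lemma 2.4]{GHHS}.

\begin{lemma}\label{lem:ground}
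If $u>0$ on $V$ and $\varphi$ has finite support, then
\[
\sum_{x\in V}\frac{Lu(x)}{u(x)}\varphi(x)^2\le\cE(\varphi).
\]
\end{lemma}

\begin{proof}
The left side is $\cE(u,\varphi^2/u)$. Compare the two sides edge by edge,
using that for $a,b>0$ and real $\xi,\zeta$,
\[
(a-b)\Bigl(\frac{\xi^2}{a}-\frac{\zeta^2}{b}\Bigr)
=\xi^2+\zeta^2-\frac ba\xi^2-\frac ab\zeta^2\le(\xi-\zeta)^2.\qedhere
\]
\end{proof}

\section{A uniform upper bound for the Green quotient}\label{sec:upper}

The next estimate is a form of \cite[Lemma 2.3]{GHHS}. Instead of using a
Picone inequality, we integrate a weak-type bound for $g/v$. Such bounds for
quotients of potentials are known; see, for example, \cite{QV18}.

\begin{proposition}\label{prop:upper}
Let $s>1$, and suppose that $v>0$ and $Lv>0$ on $V$. Then
\[
\sum_{x\in V}\Bigl(\frac{g(x)}{v(x)}\Bigr)^sLv(x)
\le\frac{s}{s-1}\bigl(Lv(o)\bigr)^{1-s}.
\]
\end{proposition}

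\begin{proof}
For $\tau>0$ let $\Omega_\tau=\{g>\tau v\}\subset B_R$. The function
$g-\tau v$ decreases along every edge leaving $\Omega_\tau$, so
$\cE(g-\tau v,\1_{\Omega_\tau})\ge0$. By \eqref{eq:green}, this says that
\[
\tau\sum_{x\in\Omega_\tau}Lv(x)\le\1_{\Omega_\tau}(o).
\]
In particular, $o\in\Omega_\tau$ forces $\tau\le1/Lv(o)$, so the right side
vanishes for larger $\tau$. Hence
\[
\sum_{V}\Bigl(\frac gv\Bigr)^sLv
=\int_0^\infty s\tau^{s-1}\sum_{\Omega_\tau}Lv\,d\tau
\le\int_0^{1/Lv(o)}s\tau^{s-2}\,d\tau,
\]
and the last integral equals the asserted bound.
\end{proof}

\section{Annular lower bound via truncation}\label{sec:lower}

\begin{proposition}\label{prop:lower}
For each $r>1$ there is $c_r>0$, depending only on $r$, with the following
property. For every integer $n$ with $1\le n\le R/2$, there is $t>0$ such
that
\begin{equation}\label{eq:lower}
t^r\mu\bigl(A_n\cap\{g>t\}\bigr)\ge c_r\frac{n^{2r}}{\mu(A_n)^{r-1}}.
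\end{equation}
\end{proposition}

\begin{proof}
Put $m(t)=\mu(A_n\cap\{g>t\})$ and
\[
\eta(x)=\min\bigl\{n,\,(2n-d(o,x))_+\bigr\}.
\]
This function is supported in $B_R$. It changes only along edges with both
endpoints in $A_n$, and then by exactly $1$. If $h_t$ also changes along such
an edge, then $g>t$ at one of its endpoints. The edges along which both
functions change therefore have total weight at most $m(t)$. By the
Cauchy--Schwarz inequality and Lemma \ref{lem:slices},
\begin{equation}\label{eq:slice-flux}
\cE(h_t,\eta)\le\sqrt{\cE(h_t)\,m(t)}\le\sqrt{t\,m(t)}.
\end{equation}

Since $r>1$, the constant
$K=\sum_{j\in\Z}\min\{2^{j/2},2^{-j(r-1)/2}\}$ is finite. Define $t_0>0$ by
$K\sqrt{t_0\,\mu(A_n)}=n/2$, and let $c_r=(2K)^{-2r}$. The right side of
\eqref{eq:lower} is then $t_0^r\mu(A_n)$. If \eqref{eq:lower} failed for
every $t$, then, since also $m\le\mu(A_n)$, we would have
\[
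m(2^jt_0)\le\mu(A_n)\min\{1,2^{-jr}\},\qquad j\in\Z.
\]
Now \eqref{eq:green}, Lemma \ref{lem:slices}, and \eqref{eq:slice-flux}
would give
\[
n=\cE(g,\eta)=\sum_{j\in\Z}\cE(h_{2^jt_0},\eta)
\le K\sqrt{t_0\,\mu(A_n)}=\frac n2,
\]
which is absurd. The sum over $j$ can be taken outside $\cE(\cdot,\eta)$
because only finitely many edges contribute.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(u,v)$ be a nonnegative solution. If $u(x)=0$, then $Lu(x)\ge0$ forces
$u$ to vanish at all neighbors of $x$. By connectedness $u\equiv0$, and then
$v^p\le-\Delta u=0$. The same applies to a zero of $v$. It therefore
suffices to assume that $u,v>0$ and to prove that the series in
\eqref{eq:series} converges.

Set
\[
s=pq,\qquad r=\frac{s+q}{q+1}>1,\qquad
\nu(A)=\sum_{A}\Bigl(\frac gv\Bigr)^sLv\quad(A\subset V).
\]
Given $1\le n\le R/2$, take $t$ from Proposition \ref{prop:lower} and let
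$S=A_n\cap\{g>t\}$. Each inequality of the system gives one estimate on $S$:
\begin{equation}\label{eq:two}
\sum_S\frac{v^p}{u}\,\mu\le\frac2t,
\qquad
\sum_S\Bigl(\frac{u}{v^p}\Bigr)^q\mu\le\frac{\nu(A_n)}{t^s}.
\end{equation}
For the first, use $Lu\ge v^p\mu$ and Lemma \ref{lem:ground} with
$\varphi=h_{t/2}$, which equals $t/2$ on $S$ and has energy at most $t/2$.
For the second, use $Lv\ge u^q\mu$ and the fact that $g>t$ on $S$.

By H\"older's inequality and \eqref{eq:two},
\[
\mu(S)^{q+1}
\le\Bigl(\sum_S\frac{v^p}{u}\,\mu\Bigr)^{q}
\sum_S\Bigl(\frac{u}{v^p}\Bigr)^q\mu
\le\frac{2^q\,\nu(A_n)}{t^{s+q}}.
\]
Since $r(q+1)=s+q$ and $(r-1)(q+1)=s-1$, the choice of $t$ yields
\[
c_r^{q+1}\frac{n^{2s+2q}}{\mu(A_n)^{s-1}}
\le\bigl(t^r\mu(S)\bigr)^{q+1}\le2^q\,\nu(A_n).
\]
Sum this over $n=2^k\le R/2$. Each vertex lies in at most two of the annuli
$A_{2^k}$, and Proposition \ref{prop:upper} gives
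\[
\nu(V)\le\frac{s}{s-1}\bigl(\mu(o)u(o)^q\bigr)^{1-s}.
\]
This bound does not depend on $R$, so letting $R\to\infty$ proves
\eqref{eq:quantitative}.

Finally, $A_{2^k}\subset B_n$ for $2^{k+1}\le n<2^{k+2}$. Grouping terms
into these blocks shows that, for $a\ge1$ and $b>0$,
\begin{equation}\label{eq:blocks}
\sum_{n=2}^\infty\frac{n^{a-1}}{\mu(B_n)^b}
\le4^a\sum_{k=0}^\infty\frac{2^{ka}}{\mu(A_{2^k})^b}.
\end{equation}
Exchanging $(u,p)$ with $(v,q)$ preserves the system, so we may assume that
$P=q$. Then \eqref{eq:quantitative} and \eqref{eq:blocks}, with $a=2s+2q$
and $b=s-1$, show that the series in \eqref{eq:series} converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
We have $(pq-1)D=2pq+2P$ and $\theta(pq-1)\le1$. For large $n$, the $n$th
term of \eqref{eq:series} is therefore at least $c/(n\log n)$, and Theorem
\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
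As before, a nontrivial nonnegative solution is positive. Following
\cite{GHHS}, consider $w=(u+v)/2$, which satisfies $Lw\ge w^\sigma\mu$ by
convexity. Proposition \ref{prop:upper}, applied to $w$ with $s=\sigma$,
bounds $\sum_Vg^\sigma\mu$ independently of $R$. Proposition
\ref{prop:lower} with $r=\sigma$ gives
\[
\sum_{A_n}g^\sigma\mu\ge c_\sigma\frac{n^{2\sigma}}{\mu(A_n)^{\sigma-1}},
\qquad1\le n\le R/2.
\]
Sum over $n=2^k\le R/2$ and let $R\to\infty$. By \eqref{eq:blocks} with
$a=2\sigma$ and $b=\sigma-1$, the series in \eqref{eq:scalar-series}
converges, contrary to the hypothesis.
\end{proof}

\section{Sharpness of the logarithmic exponent on half-lines}\label{sec:sharp}

Up to a shift of the index, the graph below is that of
\cite[Section 6]{GHHS}. We construct the solution by summation, which avoids
the Taylor expansions used there.

\begin{theorem}[{\cite[Theorem 6.1]{GHHS}}]
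Let $p,q>0$ be distinct with $pq>1$, let $D$ be as in Corollary
\ref{cor:log}, and let $\theta>1/(pq-1)$. Then \eqref{eq:system} has a
positive solution on a weighted half-line with
$\mu(B_n)\asymp n^D(\log n)^\theta$ for $n\ge2$.
\end{theorem}

\begin{proof}
We use the elementary estimates, valid for $a>0$, $b\in\mathbb R$, and
$n\ge2$,
\begin{equation}\label{eq:sums}
\sum_{k=2}^nk^{a-1}(\log k)^b\asymp n^a(\log n)^b,\qquad
\sum_{k=n}^\infty k^{-a-1}(\log k)^b\asymp n^{-a}(\log n)^b.
\end{equation}
By symmetry, assume that $q>p$. The numbers $\alpha=2(p+1)/(pq-1)$ and
$\beta=2(q+1)/(pq-1)$ then satisfy
\[
0<\alpha<\beta=D-2,\qquad p\beta=\alpha+2,\qquad q\alpha=D.
\]
Take $V=\{2,3,\dots\}$ and $o=2$, and give the edge $\{n,n+1\}$ the weight
$\omega_n=n^{D-1}(\log n)^\theta$. Then $\mu(n)\asymp\omega_n$, and the
volume estimate follows from \eqref{eq:sums}.

For $f>0$ define
\[
Gf(n)=\sum_{k=n}^\infty\frac1{\omega_k}\sum_{j=2}^kf(j)\mu(j).
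\]
When this is finite, $\omega_n(Gf(n)-Gf(n+1))=\sum_{j=2}^nf(j)\mu(j)$, so
$-\Delta Gf=f$ at every vertex, including the root.

Let $\phi(n)=n^{-\beta}(\log n)^{-\theta}$ and $U=G(\phi^p)$. By
\eqref{eq:sums}, the inner sum defining $U$ is comparable to
$k^{\beta-\alpha}(\log k)^{(1-p)\theta}$. Hence
\[
U(n)\asymp n^{-\alpha}(\log n)^{-p\theta},\qquad
U(n)^q\mu(n)\asymp\frac1{n(\log n)^{(pq-1)\theta}}.
\]
The last sequence is summable, so $W=G(U^q)$ satisfies
$W(n)\le C'\sum_{k\ge n}\omega_k^{-1}\le C\phi(n)$. Thus
\[
-\Delta U=\phi^p\ge C^{-p}W^p,\qquad -\Delta W=U^q.
\]
For any $\delta>0$ with $\delta^{pq-1}\le C^{-p}$, the pair
$(u,v)=(\delta U,\delta^qW)$ is a positive solution of \eqref{eq:system}.
\end{proof}

\end{document}
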